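# Covering points with flats of mixed dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a finite set S cannot be covered by t flats of prescribed dimensions, each at most k, although every proper subset can. Dao, Dhar, Łaba and Lund proved that $|S|\le\binom{t+k+1}{t}$. We replace this bound by the number of partitions inside the Young diagram determined by the dimensions. For every dimension vector, the new bound is sharp up to a factor depending only on min(t,k), and its logarithm is sharp up to an absolute constant factor. We find the exact answer for two flats of arbitrary dimensions, and for hyperplanes together with many points. We also show that the corresponding conjecture for matroids fails for every t ≥ 2: the true growth in k is exponential, not polynomial.

## 1. Introduction

We work with finite sets of points in projective spaces of arbitrary dimension over a field K. Write rk A for the dimension of the linear span of A. A flat of dimension v has rank v+1, so we record a dimension vector $(v_1,\dots,v_t)$ as the partition $\lambda=(v_1+1,\dots,v_t+1)$. Its parts are called *rows*. We write $|\lambda|$ for their sum, $\lambda'_j$ for the number of rows of length at least j, and $(n^a)$ for a rows of length n.

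For a sequence α of nonnegative integers, S is *α-coverable* if $S=\bigcup A_i$ with $\operatorname{rk}A_i\le\alpha_i$. For a finite set Λ of partitions, S is *Λ-critical* if it is not coverable by any member of Λ, but each proper subset is coverable by some member. Let C(Λ) be the largest size of a critical set. Equivalently, C(Λ) is the least number such that a finite set is coverable whenever all its subsets of at most that size are.

Critical sets are called "nearly covered" in [DDŁL], which works in affine space. Our upper bounds apply there directly. Our lower bounds are for infinite fields, where every finite set lies in an affine chart.

### Previous results

Suppose all members of Λ have at most t rows, each of length at most n = k+1. The main bound of Dao, Dhar, Łaba and Lund [DDŁL, Theorem 9] is

$$C(\Lambda)\le\binom{t+n}{n}.\tag{1}$$

They show that it is attained for the rectangle $(n^t)$. To my knowledge, (1) is the best general bound known. They also state a formula for certain mixtures of hyperplanes and points, which we correct below.

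For simple matroids, they bound the analogous quantity $C_{\mathcal M}(\Lambda)$ by $1+t+\dots+t^n$ and conjecture that (1) still holds [DDŁL, Theorem 18 and Conjecture 19]. Füredi [F] showed that τ-critical linear hypergraphs can have $(1-o(1))\tau^2$ edges. By duality, the analogue of (1) for lines in partial linear spaces, a close relative of the case n = 2, fails by a factor 2−o(1).

### New results

Let N(Λ) be the number of partitions, including the empty one, whose diagram is contained in that of some λ ∈ Λ.

**Theorem 1.** Over every field, $C(\Lambda)\le N(\Lambda)$.

Since $N((n^t))=\binom{t+n}{n}$, this is strictly stronger than (1) unless $(n^t)\in\Lambda$. For one k-flat and k points, it gives $(k+1)^2+1$ in place of $\binom{2k+2}{k+1}$.

As another example, a set is *k-degenerate* if it is covered by flats of positive dimensions summing to at most k. Here $|\lambda|\le 2k$, so Theorem 1 gives $e^{O(\sqrt k)}$ in place of $\binom{2k+1}{k}$.

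The next theorem shows that the new bound has the right order for every dimension vector.

**Theorem 2.** Let K be infinite and let λ be a nonempty partition with t rows. Put $d=\max\{i:\lambda_i\ge i\}$, so that $d\le\min(t,\lambda_1)$.

(a) $c_dN(\lambda)\le C(\lambda)\le N(\lambda)$, where $c_d>0$ depends only on d. Moreover,
$$C(\lambda)=\Theta_d\Big(\prod_{i=1}^d\lambda_i\lambda_i'\Big).$$

(b) $N(\lambda)^{1/672}\le C(\lambda)\le N(\lambda)$.

**Theorem 3.** Let K be infinite.

(a) For two flats of ranks p ≥ q ≥ 1,
$$C((p,q))=\begin{cases}\lfloor (p+q+3)^2/8\rfloor & \text{if } p\le 3q,\\ (p-q+1)(q+1) & \text{if } p>3q.\end{cases}$$

(b) Let n ≥ 2, a,b ≥ 1 and $M=\binom{a+n-1}{a}$. For a flats of rank n together with b points,
$$M(b+1)\le C((n^a,1^b))\le M(b+1)+\binom{a+n-1}{n}.$$
The lower bound is exact whenever $b+1\ge2\binom{aL}{n}$, where $L=\binom{a+n}{n}$.

Part (b) corrects [DDŁL, Theorem 11], which gives the value $\binom{a+s+n}{n}$ when $b=\binom{s+n}{n}-1$. For one line and five points that value is 10, but the 2×6 grid is critical and has 12 points. The gap in that proof is that a polynomial through the b points may also vanish at the omitted point.

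**Theorem 4.** For all t ≥ 2 and n ≥ 54 there is an $(n^t)$-critical simple matroid of rank n+1 with $\lfloor t^{2n/9}\rfloor$ elements.

Together with the upper bound of [DDŁL], this gives $C_{\mathcal M}((n^t))=t^{\Theta(n)}$, with absolute implied constants in this range. The conjectured bound is $O_t(n^t)$, so the conjecture fails for every t ≥ 2. For example, there is a minimally round matroid of rank 55 with 4096 elements, whereas the conjectured maximum is 1540.

The constants have not been optimized. Sharpness is claimed for single partitions, not for arbitrary families Λ.

## 2. The upper bound

We combine the polynomial argument of [DDŁL] (compare [DF]) with a flag of generic linear forms. The use of general position follows Lovász [L].

**Proof of Theorem 1.** Field extensions preserve ranks, so assume K is infinite. Pad all partitions with zeros to length t.

Let S be critical. For each x ∈ S, choose $\lambda^x\in\Lambda$ and linear subspaces $L_1^x,\dots,L_t^x$ covering S−x, with $\dim L_i^x\le\lambda_i^x$. None of them contains x.

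Choose generic linear forms $z_0,\dots,z_n$. For all x and i, the map $(z_0,\dots,z_{\lambda_i^x})$ is then injective on $L_i^x+x$. Hence some form
$$\ell_i^x\in\langle z_0,\dots,z_{\lambda_i^x}\rangle$$
vanishes on $L_i^x$ but not at x. The product $f_x=\prod_i\ell_i^x$ vanishes on S−x but not at x. Therefore the $f_x$ are linearly independent.

Each $f_x$ is a combination of products $z_{j_1}\cdots z_{j_t}$ with $0\le j_i\le\lambda_i^x$. Since $j_i,\dots,j_t$ are all at most $\lambda_i^x$, the i-th largest index is at most $\lambda_i^x$. So the sorted indices form a partition contained in $\lambda^x$. Thus all the $f_x$ lie in a space spanned by N(Λ) polynomials. ∎

## 3. Constructions

In Sections 3–5 the field is infinite. A single point is critical for the empty partition, so C(∅) = 1. We use three elementary observations.

* **Projection.** For q ≥ 1, a generic linear map to $K^{q+1}$ replaces the rank function of a finite set by min(rk, q+1). It keeps points distinct, and it does not change coverability by sequences with entries at most q.
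* **Forced points.** Suppose T is not λ-coverable, but T−x is λ-coverable for every x in a subset S. Then every critical subset of T contains S, so C(λ) ≥ |S|.
* **Solid sets.** Take t(ρ−1)+1 points of $\mathbb P(K^\rho)$, any ρ of them independent. In any cover of this set by t subsets, one subset has rank ρ. We call it a *t-solid set of rank ρ*.

**Lemma 5 (deleting rows).** If μ is obtained from λ by deleting rows, then C(λ) ≥ C(μ).

*Proof.* It suffices to delete one row, say $\lambda_j=\rho$. Let λ have t rows. Let S be μ-critical, and let T be the direct sum of S and a t-solid set Y of rank ρ. Then T−x is λ-coverable for every x ∈ S.

Suppose $(A_i)$ is a λ-cover of T. Some $A_i\cap Y$ has rank ρ, so $\operatorname{rk}(A_i\cap S)\le\lambda_i-\rho$. If i = j, then $A_j\cap S$ is empty. Otherwise $(A_i\cup A_j)\cap S$ has rank at most $\lambda_i$. In both cases S is μ-coverable, a contradiction. So the points of S are forced. ∎

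We also need a stronger form of criticality. For a sequence α and an integer h ≥ 0, put
$$\Phi_h(\alpha)=\sum_i\max(\alpha_i-h,0).$$
Write α ⪯ λ if $\Phi_h(\alpha)\le\Phi_h(\lambda)$ for all h ≥ 0. The two sequences may have different lengths. This relation implies $\max\alpha_i\le\lambda_1$ and $\sum\alpha_i\le|\lambda|$. Decreasing an entry, or splitting it into nonnegative summands, does not increase any $\Phi_h$.

Call a λ-critical set *strongly critical* if it is not α-coverable for any α ⪯ λ. Let $C^*(\lambda)\le C(\lambda)$ be the largest size of such a set.

**Lemma 6 (rectangles).** $C^*((n^a))\ge\binom{n+a}{a}$.

*Proof.* We use the natural lattice of Chung and Yao [CY]. Take n+a hyperplanes in general position in $\mathbb P^n$, and let $T_{n,a}$ be the set of their $\binom{n+a}{n}$ n-fold intersection points. The a hyperplanes that miss a given point cover all the other points.

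It remains to show that every cover of $T_{n,a}$ by proper flats uses at least a+1 flats and has total rank at least an+1. This is clear if a = 0 or n = 1. Otherwise we induct on n+a.

Let H be one of the hyperplanes. The points on H form a $T_{n-1,a}$, and the remaining points form a $T_{n,a-1}$. So the cover has at least a flats not contained in H, and their total rank is at least (a−1)n+1. If H belongs to the cover, we are done.

If it does not, the traces of the flats on H are proper flats of H covering $T_{n-1,a}$. There are at least a+1 of them, with total rank at least a(n−1)+1. At least a flats lost rank on intersection with H, so the original total is at least an+1. ∎

If μ has a rows, define
$$\mu\boxplus\nu=(\mu_1+\nu_1,\dots,\mu_a+\nu_1,\nu_1,\nu_2,\dots).$$
This operation is associative, and the empty partition is its identity.

**Lemma 7 (products).** $C(\mu\boxplus\nu)\ge C(\mu)C(\nu)$ and $C^*(\mu\boxplus\nu)\ge C^*(\mu)C^*(\nu)$.

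*Proof.* Assume both partitions are nonempty. Put $\lambda=\mu\boxplus\nu$ and $q=\nu_1$. Let $B\subset\mathbb P(X)$ be μ-critical and, after projection, let $F\subset\mathbb P(K^{q+1})$ be ν-critical.

Take a vector space Z of dimension q. For b ∈ B put $E_b=Z\oplus b\subset Z\oplus X$. Let $F_b$ be the image of F under a generic isomorphism $K^{q+1}\to E_b$. The sets $F_b$ avoid Z, so they are disjoint. Put $S=\bigcup_bF_b$.

If $x\in F_b$, then a μ-cover of B−b and a ν-cover of $F_b-x$ together give a λ-cover of S−x.

For A ⊆ S write $A_b=A\cap F_b$. For Y ⊆ B put $e(Y)=\dim\sum_{b\in Y}E_b$. Thus e(∅) = 0, and e(Y) = q + rk Y otherwise. We claim that
$$\operatorname{rk}A=\min_{Y\subseteq B}\Big(e(Y)+\sum_{b\notin Y}\operatorname{rk}A_b\Big).\tag{2}$$

Rado's theorem, in its deficiency form [R; O, §11.2], says that the largest rank of vectors chosen one from each of the subspaces $U_1,\dots,U_m$ is $\min_I(\dim\sum_{i\in I}U_i+m-|I|)$. Apply it with each $E_b$ repeated $\operatorname{rk}A_b$ times. The images of an independent subset of F under a generic map are generic vectors of $E_b$, and generic vectors attain the largest rank. This proves (2).

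*S is not λ-coverable.* Suppose $(A^i)$ is a λ-cover. For i ≤ a+1 choose a minimizer $Y_i$ in (2) for $A^i$. Then $Y_{a+1}=\emptyset$. For i ≤ a we have $\delta_i:=\mu_i-\operatorname{rk}Y_i\ge0$ and
$$\sum_{b\notin Y_i}\operatorname{rk}A_b^i\le(q+1)\delta_i.$$
Indeed, the left side is at most $\delta_i$ if $Y_i\ne\emptyset$, and at most $\mu_i+q\le(q+1)\mu_i$ if $Y_i=\emptyset$.

Put $\delta=\sum\delta_i$. At least δ+1 points b lie outside $\bigcup Y_i$, since otherwise we could add them to the $Y_i$ and obtain a μ-cover of B. For each such b,
$$\sum_{i\le a+1}\operatorname{rk}A_b^i\ge q+1,$$
since otherwise merging these a+1 sets gives a ν-cover of $F_b$. Summing over b gives (δ+1)(q+1) ≤ (q+1)δ+q, a contradiction.

*If B and F are strongly critical, so is S.* Suppose S is α-coverable with α ⪯ λ. Split each covering set according to (2). We obtain a cover by sets of two kinds, whose sequence of weights is still ⪯ λ:

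* *large* sets $\bigcup_{b\in Y_i}F_b$, for 1 ≤ i ≤ a′, of weight $q+y_i$, where $y_i=\operatorname{rk}Y_i\ge1$;
* *small* sets, each inside a single $F_b$, of weight equal to their rank and at most q.

A piece $A_b$ of rank q+1 is replaced by the large set with Y = {b}.

Comparing $\Phi_{q+h}$ for h ≥ 0 gives y ⪯ μ. Put $\delta=|\mu|-\sum y_i\ge0$. Appending δ ones to y preserves y ⪯ μ, so at least δ+1 points b lie outside $\bigcup Y_i$. Also, $\Phi_1(y)\le\Phi_1(\mu)$ says that a−a′ ≤ δ. Hence, for 0 ≤ h ≤ q, the sequence β of small weights satisfies
$$\Phi_h(\beta)\le\Phi_h(\nu)+\delta+(a-a')(q-h)\le\Phi_h(\nu)+\delta(q-h+1).\tag{3}$$

For $b\notin\bigcup Y_i$, the small sets inside $F_b$ cover $F_b$. Let $\beta_b$ be their weights. Since F is strongly critical, there is $h_b<q$ with
$$\Phi_{h_b}(\beta_b)\ge\Phi_{h_b}(\nu)+1\ge q-h_b+1.$$
Let h be the least $h_b$. Some entry of $\beta_b$ exceeds $h_b$, so every such b satisfies
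$$\Phi_h(\beta_b)\ge\Phi_{h_b}(\beta_b)+h_b-h\ge q-h+1.$$
One of them satisfies $\Phi_h(\beta_b)\ge\Phi_h(\nu)+1$. Summing over b contradicts (3). ∎

Products are inefficient when consecutive rows have nearly equal lengths. The next lemma lets us widen the gaps between rows.

**Lemma 8 (widening gaps).** Let κ have t rows, and let $\kappa_1/2<y_1\le\dots\le y_t\le\kappa_t$ be integers. Put $\mu_j=\kappa_j-y_j$, ignoring zero rows. Then $C(\kappa)\ge C^*(\mu)$.

*Proof.* Let S be strongly μ-critical. Let T be the direct sum of S and t-solid sets $Y_1,\dots,Y_t$ of ranks $y_1,\dots,y_t$. Then T−x is κ-coverable for every x ∈ S.

Suppose $(A_i)$ is a κ-cover of T. For each j, choose π(j) with $\operatorname{rk}(A_{\pi(j)}\cap Y_j)=y_j$. Since $2y_1>\kappa_1$, the map π is a permutation. Thus S is α-coverable, where $\alpha_j=\kappa_{\pi(j)}-y_j$.

The sequence κ is nonincreasing and y is nondecreasing. So any p entries of α sum to at most $\mu_1+\dots+\mu_p$. Since $\Phi_h(\alpha)=\max_I\sum_{j\in I}(\alpha_j-h)$, we get α ⪯ μ, a contradiction. So the points of S are forced. ∎

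## 4. Proof of Theorem 2

**Lemma 9 (near-rectangles).** Suppose κ has t rows, $\kappa_1=n$ and $\kappa_t\ge3n/4$. Then
$$C(\kappa)\ge\Big(\frac{n}{16t}\Big)^t\qquad\text{and}\qquad C(\kappa)\ge\binom{t+n}{t}^{1/48}.$$

*Proof.* If n ≤ 7, the first bound is trivial, and κ has at most two distinct row lengths. Lemmas 5 and 6 then give $C(\kappa)\ge1+t/2\ge\binom{t+n}{n}^{1/14}$.

Let n ≥ 8. Let the distinct row lengths be $\rho_1>\dots>\rho_s$, with multiplicities $a_1,\dots,a_s$. Put y = ⌊n/2⌋+1 and $w=\rho_s-y\ge n/8$.

Choose nonnegative integers $w_1,\dots,w_s$ with sum w. Apply Lemma 8, subtracting $y+w_1+\dots+w_{g-1}$ from each row of length $\rho_g$. The resulting partition is
$$(n_1^{a_1})\boxplus\dots\boxplus(n_s^{a_s}),$$
where $n_g=\rho_g-\rho_{g+1}+w_g$ for g < s, and $n_s=w_s$. By Lemmas 6 and 7,
$$C(\kappa)\ge\prod_g\binom{a_g+w_g}{w_g}.$$

The sum of these products over all choices of $(w_g)$ is the coefficient of $x^w$ in $(1-x)^{-t-s}$. Averaging gives
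$$C(\kappa)\ge\frac{\binom{t+s-1+w}{w}}{\binom{s-1+w}{w}}=\prod_{i=1}^t\Big(1+\frac{w}{s-1+i}\Big)=\prod_{i=1}^w\Big(1+\frac{t}{s-1+i}\Big).$$
Since s ≤ min(t,n), this is at least $(1+n/(16t))^t$ and at least $(1+t/(2n))^{n/8}$. The first bound follows.

Put m = min(t,n) and R = max(t,n)/m. By Bernoulli's inequality, $C(\kappa)\ge(1+R)^{m/16}$. On the other hand, $\binom{t+n}{t}\le(e(1+R))^m\le(1+R)^{3m}$. This gives the second bound. ∎

**Proof of Theorem 2(a).** We first treat partitions with few columns, then those with few rows.

*Claim 1. If $\nu_1\le d$, then $C(\nu)\ge\prod_{j\le\nu_1}\big((\nu'_j+1)/d^2\big)$.*

Induct on $\nu_1$. Let ρ be a most frequent row length. Its multiplicity a is at least $\nu_1'/d$. Deleting all shorter rows leaves $\sigma\boxplus(\rho^a)$, where σ is ν with its first ρ columns removed. By Lemmas 5–7, $C(\nu)\ge\binom{a+\rho}{\rho}C(\sigma)$. The claim follows because
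$$\binom{a+\rho}{\rho}\ge\Big(\frac{a+1}{d}\Big)^{\rho}\ge\prod_{j\le\rho}\frac{\nu'_j+1}{d^2}.$$

*Claim 2. If μ has m ≤ d rows, then $C(\mu)\ge\prod_{i\le m}\big(\mu_i/(16d\,4^d)\big)$.*

Induct on m. Put $D_j=\mu_1-\mu_{j+1}$, so that $D_0=0$ and $D_m=\mu_1$. Let a be the largest index in {1,…,m} with $D_a\ge4D_{a-1}$. The index 1 qualifies, and maximality gives $D_a\ge4^{-d}\mu_1$.

Write $\mu=\kappa\boxplus\sigma$, where $\sigma=(\mu_{a+1},\dots,\mu_m)$. Then $\kappa_1=D_a$ and $\kappa_a=D_a-D_{a-1}\ge3\kappa_1/4$. By Lemma 9, $C(\kappa)\ge(\mu_1/(16d\,4^d))^a$. Lemma 7 completes the induction.

Now let a ≤ d be the number of rows of λ longer than d. Write $\lambda=\mu\boxplus\nu$, where ν consists of the other rows. A partition inside λ is determined by its first a rows and the column lengths of the rest. Hence
$$N(\lambda)\le P:=\prod_{i\le a}(\lambda_i+1)\prod_{j\le d}(\nu'_j+1).$$
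For i ≤ a we have $\lambda_i+1\le(d+2)\mu_i$. The two claims and Lemma 7 therefore give $C(\lambda)\ge c_dP$, with
$$c_d=\big(16d^3(d+2)4^d\big)^{-d}.$$
By Theorem 1, $c_dP\le C(\lambda)\le N(\lambda)\le P$.

Finally, $\nu'_j=\lambda'_j-a$ for j ≤ d, and $\lambda_i=d$ for a < i ≤ d. So $P=\Theta_d(\prod_{i\le d}\lambda_i\lambda'_i)$. ∎

**Proof of Theorem 2(b).** Put θ = 8/7. Let class j consist of the rows with length in $[\theta^j,\theta^{j+1})$. Suppose a nonempty class j has $t_j$ rows, the longest of length $n_j$. Then
$$N(\lambda)\le\prod_j\binom{t_j+n_j}{t_j}.$$
The classes in some residue class modulo 7 contribute at least $N(\lambda)^{1/7}$ to this product. Delete all other rows.

The remaining partition is a ⊞-product with one factor κ for each retained class j. This factor is obtained by subtracting from the rows of class j the length n′ of the longest retained row in a lower class, or 0 if there is none.

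Since $\theta^6>2$, we have $n'<n_j/2$, so $\kappa_1>n_j/2$. The rows of class j differ by less than $n_j/8$, which is less than $\kappa_1/4$. So Lemma 9 applies and gives
$$C(\kappa)\ge\prod_{i=1}^{t_j}\Big(1+\frac{n_j}{2i}\Big)^{1/48}\ge\binom{t_j+n_j}{t_j}^{1/96}.$$
Lemmas 5 and 7 now give $C(\lambda)\ge N(\lambda)^{1/672}$. ∎

## 5. Exact values

### Proof of Theorem 3(a)

Put c = p−q.

*Upper bound.* Let S be critical. After projection, $S\subset\mathbb P^p$. For x ∈ S write $S-x=A_x\cup B_x$, with ranks at most p and q. Choose linear forms $h_x$ and $g_x$ that vanish on $A_x$ and $B_x$ respectively, but not at x. Also choose a c-dimensional space $W_x$ of linear forms vanishing on $B_x\cup\{x\}$. Every quadric in $h_xW_x$ vanishes on all of S.

Choose a basis $z_1,\dots,z_u$ for the span of the $h_x$ from among the $h_x$, with corresponding spaces $W_1,\dots,W_u$. Extend it to coordinates $z_1,\dots,z_{p+1}$. The space Q of quadrics in the ideal $(z_1,\dots,z_u)$ has dimension $u(p+1)-\binom u2$. It contains every $h_xg_x$, so evaluation on S has rank |S| on Q.

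The kernel of evaluation contains each $z_iW_i$. Fix a monomial order. Each $z_iW_i$ supplies c distinct leading monomials $z_iz_j$. A monomial is supplied at most twice, and twice only if it is $z_iz_j$ with i < j ≤ u. So the kernel has dimension at least $\max\big(uc-\binom u2,\ uc/2\big)$. Therefore
$$|S|\le\min\Big(u(q+1),\ \frac{u(p+q+3-u)}2\Big).$$

The second term is always at most $(p+q+3)^2/8$. If p > 3q, it is decreasing for u ≥ c+1. Both terms equal (c+1)(q+1) at u = c+1, so in that case |S| ≤ (c+1)(q+1).

*Lower bound.* If p > 3q, apply Lemmas 6 and 7 to $(p,q)=(c)\boxplus(q)$.

Suppose p ≤ 3q. Put
$$u=\lfloor(p+q+3)/2\rfloor,\qquad z=p+1-u,\qquad\delta=q-z.$$
Then u ≥ q+1, z ≥ 0 and 0 ≤ δ ≤ u−1. Take a simple graph G on u vertices with minimum degree δ and ⌈uδ/2⌉ edges. Let $e_1,\dots,e_u,f_1,\dots,f_z$ be a basis of $K^{p+1}$. Let T consist of all points $e_i$, all points $e_i+f_l$, and the points $e_i+e_j$ for edges ij of G.

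To show that T is not coverable, it suffices to show that $D=\{x\in T:h(x)\ne0\}$ has rank at least q+1 for every nonzero linear form h.

* If some $h(f_l)\ne0$, then D contains $e_i$ or $e_i+f_l$ for each i. So rk D ≥ u ≥ q+1.
* Otherwise some $h(e_i)\ne0$. Then D contains $e_i$, every $e_i+f_l$, and at least one of $e_j$ and $e_i+e_j$ for each neighbour j of i. So rk D ≥ 1+z+δ = q+1.

Let S ⊆ T be critical. For each i, at least q+1 points of S have nonzero $e_i$-coordinate, since otherwise S is coverable. Summing over i counts only the edge points twice. Thus
$$|S|\ge u(q+1)-\lceil u\delta/2\rceil=\Big\lfloor\frac{u(p+q+3-u)}2\Big\rfloor=\Big\lfloor\frac{(p+q+3)^2}{8}\Big\rfloor.\qquad∎$$

### Proof of Theorem 3(b)

The lower bound follows from Lemmas 6 and 7, since $(n^a,1^b)=((n-1)^a)\boxplus(1^b)$. The upper bound is Theorem 1, since
$$N((n^a,1^b))=L+bM=M(b+1)+\binom{a+n-1}{n}.$$

For exactness, let $S\subset\mathbb P^n$ be critical. For each x ∈ S there is a product of a linear forms that is nonzero at x and at no more than b other points of S. Choose a basis $f_1,\dots,f_m$ for the span of these products from among them. Then m ≤ L. The sets $D_i=\{y\in S:f_i(y)\ne0\}$ cover S and have size at most b+1. So we may assume m > M.

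Let $\mathcal A$ be the set of at most aL hyperplanes defined by the factors of the $f_i$. Let E be the set of points y ∈ S such that {y} is an intersection of members of $\mathcal A$. Then $|E|\le\binom{aL}{n}\le(b+1)/2$.

Choose a hyperplane Π that contains no nonempty intersection of members of $\mathcal A$. For y ∈ S∖E, the members of $\mathcal A$ through y intersect in a flat G of positive dimension. (If there are none, G is the whole space.) No other member contains G∩Π, by the choice of Π. So a general point y′ of G∩Π lies on exactly the same members as y. In particular, $f_i(y')\ne0$ if and only if $y\in D_i$.

Since n ≥ 2, distinct members of $\mathcal A$ have distinct traces on Π. By unique factorization, the restrictions $f_i|_\Pi$ are nonzero and pairwise nonproportional. They span a space of dimension r ≤ M < m. Number them so that the first r form a basis. Then $f_m|_\Pi$ and some of these basis elements form a minimal dependent set, with an index set Γ of size g ≥ 3.

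Evaluating at y′ shows that every y ∈ S∖E lies in one of $D_1,\dots,D_r$. It also shows that no such y lies in exactly one $D_i$ with i ∈ Γ. Hence
$$|S\setminus E|\le\Big(r-(g-1)+\frac g2\Big)(b+1)\le\Big(M-\frac12\Big)(b+1).$$
Adding |E| gives |S| ≤ M(b+1). ∎

## 6. Matroids

The following uncrossing construction is modelled on that of Balcan and Harvey [BH].

**Lemma 10.** Let $(H_\omega)_{\omega\in\Omega}$ be a finite family of subsets of a finite set E. Put $H_J=\bigcap_{\omega\in J}H_\omega$ and $H_\emptyset=E$. Let r ≥ 2s ≥ 2, and suppose that
$$|H_J|\le r-|J|\quad\text{whenever }s<|J|\le2s.\tag{4}$$
Call X ⊆ E independent if $|X\cap H_J|\le r-|J|$ for all J with |J| ≤ s. This defines a matroid of rank at most r, in which each $H_\omega$ has rank at most r−1.

Moreover, if rk A ≤ r−1, then either |A| ≤ r−1, or $|A\setminus H_J|\le|J|-1$ for some J with 1 ≤ |J| ≤ s.

*Proof.* Let X be independent. Call J *tight* if |J| ≤ s and $|X\cap H_J|=r-|J|$. By (4), the defining inequality also holds for s < |J| ≤ 2s. So if J and J′ are tight, then
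$$|X\cap H_{J\cap J'}|\ge|X\cap H_J|+|X\cap H_{J'}|-|X\cap H_{J\cup J'}|\ge r-|J\cap J'|.$$
Thus J∩J′ is tight.

Suppose X is a maximal independent subset of A, and X ≠ A. Each element of A∖X lies in $H_J$ for some tight J. Let J be the intersection of all tight sets. Then $A\setminus X\subseteq H_J$, and so
$$|X|=r-|J|+|A\setminus H_J|.$$
The right side bounds the size of every independent subset of A. Hence all maximal independent subsets of A have the same size, and we have a matroid. The rank bounds are immediate, and the displayed formula gives the last assertion. ∎

**Proof of Theorem 4.** Put r = n+1, s = ⌊r/3⌋ and $m=\lfloor t^{2n/9}\rfloor$. Then $m\ge t^{12}\ge4096$. Let |E| = m, and choose independent uniform colours $\chi_x(y)\in\{1,\dots,t\}$ for all x,y ∈ E. For $(x,c)\in\Omega=E\times\{1,\dots,t\}$, put
$$H_{(x,c)}=\{y\ne x:\chi_x(y)=c\}.$$

*Step 1: (4) fails with probability less than 1/2.* Let s < j ≤ 2s and u = r+1−j. A nonempty $H_J$ requires the members of J to have distinct first coordinates. So the probability that some J of size j has $|H_J|\ge u$ is at most
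$$\binom mj t^j\binom mu t^{-ju}\le\frac{m^{r+1}t^{-j(r-j)}}{j!\,u!}\le\frac1{j!\,u!}.$$
Here we used $j(r-j)\ge2r^2/9$ and $m^{r+1}\le t^{2(r^2-1)/9}$. The sum over j is at most $2^{r+1}/(r+1)!<1/2$.

*Step 2: unintended covers miss many points.* Consider labelled tuples $(G_1,\dots,G_t)$ in which each $G_i$ is either ∅ or some $H_J$ with |J| ∈ {1,2}. There are at most $(mt)^{2t}\le m^{4t}$ of them. Call a tuple *standard* if it lists $H_{(x,1)},\dots,H_{(x,t)}$ in some order, for a single x.

For a nonstandard tuple, each y ∈ E lies outside $\bigcup G_i$ with probability at least $t^{-2}$. To see this, ignore the condition y ≠ x, which can only enlarge the sets. There are two cases.

* If some $G_i$ is ∅ or has |J| = 2, then y is covered with probability at most $(t-1)/t+t^{-2}\le1-t^{-2}$.
* Otherwise there are t events of probability 1/t. Two of them are identical or independent, so they overlap with probability at least $t^{-2}$.

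The events for different y are independent. By Chernoff's bound, the probability that at most $m/(2t^2)$ points are uncovered is at most $e^{-m/(8t^2)}$. Since $m\ge t^{12}$, $m\ge4096$ and $n<4.5\log_2(m+1)$, we have
$$\frac{m}{8t^2}\ge\frac{t\,m^{3/4}}8\ge t(4\ln m+1),\qquad\frac m{2t^2}\ge\frac{t\,m^{3/4}}2>tn.$$
So with probability at least $1-e^{-t}>1/2$, every nonstandard tuple misses more than tn points.

*Step 3: the matroid.* Fix colours satisfying both (4) and the conclusion of Step 2, and take the matroid of Lemma 10. It is simple, because r−s ≥ 2. For each x, the sets $H_{(x,1)},\dots,H_{(x,t)}$ have rank at most n and cover E−x.

Suppose $E=A_1\cup\dots\cup A_t$ with all ranks at most n. By Lemma 10, each $A_i$ satisfies one of the following:

* $A_i\subseteq G_i$, where $G_i=H_\omega$ for some ω;
* $|A_i\setminus G_i|\le n$, where $G_i$ is ∅ or some $H_J$ with |J| = 2.

If the tuple $(G_i)$ is standard, the first alternative holds for every i, and the corresponding element x is uncovered. If it is nonstandard, it misses more than tn points, and the $A_i$ cover at most tn of those. Both cases are contradictions. Thus the matroid is $(n^t)$-critical, and in particular has rank n+1. ∎

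## References

[BH] M.-F. Balcan and N. J. A. Harvey, Submodular functions: learnability, structure, and optimization, *SIAM J. Comput.* 47 (2018), 703–754.

[CY] K. C. Chung and T. H. Yao, On lattices admitting unique Lagrange interpolations, *SIAM J. Numer. Anal.* 14 (1977), 735–743.

[DDŁL] H. Dao, M. Dhar, I. Łaba and B. Lund, Covering points with planes, arXiv:2502.08945 (2025).

[DF] M. Deza and P. Frankl, A Helly type theorem for hypersurfaces, *J. Combin. Theory Ser. A* 45 (1987), 27–30.

[F] Z. Füredi, Maximal τ-critical linear hypergraphs, *Graphs Combin.* 17 (2001), 73–78.

[L] L. Lovász, Flats in matroids and geometric graphs, in *Combinatorial Surveys*, Academic Press, 1977, 45–86.

[O] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[R] R. Rado, A theorem on independence relations, *Quart. J. Math. Oxford* 13 (1942), 83–89.
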